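\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}

\title[Uniqueness of the normalized solution]{Uniqueness of the positive normalized solution to the Kirchhoff equation with general mass super-critical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Kirchhoff problem
$$-\Big(a+b\int_{\R^N}|\nabla u|^2dx\Big)\Delta u+\lambda u=g(u)\ \hbox{ in }\R^N,\qquad \int_{\R^N}u^2dx=c,\qquad 1\le N\le3,$$
for the general mass super-critical nonlinearities for which He, Lv, Zhang and Zhong found ground states. We decide the uniqueness question in each of the three dimensions. For $N=1$ and $N=3$, their existence hypotheses alone imply that every mass $c>0$ carries exactly one positive solution up to translations, and that this solution is non-degenerate among radial functions. The Schr\"odinger case $b=0$ is included. Neither convexity of $g$ nor uniqueness at fixed frequency is assumed. For $N=2$, the same hypotheses allow two different ground states of equal mass, however close the two growth exponents of $g$ are.
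\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of positive solutions $(\lambda,u)\in\R\times H^1(\R^N)$ of
\begin{equation}\label{K}
-\Big(a+b\int_{\R^N}|\nabla u|^2dx\Big)\Delta u+\lambda u=g(u)\quad\hbox{in }\R^N,\ 1\le N\le 3,
\end{equation}
under the constraint
\begin{equation}\label{mass}
\int_{\R^N}u^2dx=c .
\end{equation}
Here $a,c>0$ and $b\ge0$ are given. Such normalized solutions are the critical points of
$$I[u]=\frac a2\|\nabla u\|_2^2+\frac b4\|\nabla u\|_2^4-\int_{\R^N}G(u)dx,\qquad G(s)=\int_0^sg,$$
on $S_c=\{u\in H^1(\R^N):\|u\|_2^2=c\}$. In the mass super-critical case $I$ is unbounded below on $S_c$, and the ground state level is
$$M_c=\inf_{u\in S_c}\max_{t>0}I[t\star u],\qquad (t\star u)(x)=t^{N/2}u(tx).$$

For $b=0$, Jeanjean \cite{J} showed that $M_c$ is attained if $g$ satisfies a two-sided Ambrosetti--Rabinowitz condition and a monotonicity condition. For $b>0$, pure powers were treated by Ye \cite{Y}. He, Lv, Zhang and Zhong \cite{HLZZ} obtained ground states for general $g$, under the conditions (G1)--(G3) recalled below, and described them as $c\to0^+$ and $c\to+\infty$. Further existence results come from the global branches of \cite{JZZ,ZZZZ}.

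Much less is known about uniqueness. For a pure power it reduces by scaling to Kwong's theorem \cite{Kw}; see Zeng and Zhang \cite{ZZ}. For non-homogeneous $g$, the usual plan is to prove uniqueness at fixed frequency $\lambda$, and then monotonicity of the mass in $\lambda$; see for instance \cite{HS}. The first step requires much more structure than the existence theory does (see \cite{ST}). It can even fail for a sum of two powers in $\R^3$, as D\'avila, del Pino and Guerra showed \cite{DPG}. Uniqueness for very small and very large frequencies is proved in \cite{JZZ} when $g$ is asymptotic to powers. The recent fixed mass results of Song and Zou \cite{SZ} and of Luo \cite{L} concern Schr\"odinger equations with two powers. To our knowledge, it was not known whether the general hypotheses that give a ground state also make it unique.

We prove that (G1)--(G3) do so for $N=1,3$, even among all positive solutions, and that they do not for $N=2$. The main case is $N=3$. There we allow the linearized operator to have two negative eigenvalues, and show that the mass constraint always removes one of them.

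Following an idea that goes back to Peletier and Serrin \cite{PS}, we measure a variation of $u$ by the relative displacement $y$ of its level spheres. If the constraint failed to remove an eigenvalue, $y$ would have a critical point $r_*$. Three integral identities on $(r_*,\infty)$ then restrict the possible values of $u$ and $u'$ at $r_*$. On the other hand, we construct on $(0,r_*)$ a barrier for a Riccati equation, which shows that under these restrictions $y$ has no critical point. The barrier involves $G$ but not $g'$. This is essential, since the hypotheses give no upper bound for $g'$. Non-degeneracy follows, and uniqueness is then obtained by continuation to a pure power, in the spirit of \cite{FL}.

The results are stated in Section 2, and Section 3 contains the basic properties of positive solutions. The barrier is constructed in Section 4 and used in Section 5 to bound the constrained Morse index. Uniqueness is proved in Section 6 and the counterexamples are given in Section 7.

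We write $\|\cdot\|_p$ for the $L^p$-norm, $s_+=\max\{s,0\}$, and $p\asymp q$ if $p/q$ lies between two positive constants. The letter $C$ denotes various positive constants.

\section{Statement of results}

The hypotheses of \cite{HLZZ} are the following.
\begin{itemize}
\item[(G1)] $g\in C(\R,\R)$ is odd.
\item[(G2)] $0<\alpha G(s)\le g(s)s\le\beta G(s)$ for $s\ne0$, where $2+\frac8N<\alpha\le\beta<2^*$. Here $2^*=6$ if $N=3$ and $2^*=\infty$ if $N=1,2$.
\item[(G3)] $\tilde G(s):=\frac12g(s)s-G(s)$ is $C^1$, and $\tilde G'(s)s\ge\alpha\tilde G(s)$.
\end{itemize}
Our main result uses nothing else.

\begin{theorem}[Uniqueness]\label{T1}
Let $N\in\{1,3\}$, $a>0$, $b\ge0$, and assume (G1)--(G3). For every $c>0$, problem \eqref{K}--\eqref{mass} has exactly one solution $(\lambda_c,u_c)$ with $u_c>0$, up to translations of $u_c$.
\end{theorem}

So the ground state of \cite[Theorem 2.1]{HLZZ} is the only positive solution, and the asymptotic results of that paper describe all positive solutions. We take $u_c$ radial.

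\begin{theorem}[Non-degeneracy]\label{T2}
Under the same assumptions, the Hessian of $I+\frac{\lambda_c}2\|\cdot\|_2^2$ at $u_c$ has Morse index one and trivial kernel on $\{\varphi\in H^1_{rad}(\R^N):\int u_c\varphi=0\}$. The map $c\mapsto(\lambda_c,u_c)$ is $C^1$ from $(0,\infty)$ to $\R\times H^1(\R^N)$. Moreover $c\mapsto M_c$ is $C^2$, and $M_c'=-\lambda_c/2$.
\end{theorem}

In the plane, uniqueness fails as soon as $\alpha\neq\beta$, even under the additional hypotheses used in \cite{HLZZ} for the asymptotics:
\begin{itemize}
\item[(G4)] $g(s)/s^{\alpha-1}$ has a finite positive limit as $s\to0^+$.
\item[(G5)] $g(s)/s^{\beta-1}$ has a finite positive limit as $s\to+\infty$.
\end{itemize}

\begin{theorem}[The case $N=2$]\label{T3}
Let $N=2$, $a,b>0$ and $6<\alpha<\beta$. There are $g$ satisfying (G1)--(G5) and $c>0$ for which \eqref{K}--\eqref{mass} has two different positive radial ground states.
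\end{theorem}

For $b=0$ and $N=3$, the existence theory of \cite{J} only needs $\alpha>\frac{10}3$. Theorem \ref{T1} does not extend to that whole range.

\begin{theorem}[Smaller exponents]\label{T4}
Let $N=3$, $a>0$, $b=0$, $\alpha>\frac{10}3$ and $\frac32\alpha\le\beta<6$. There are $g$ satisfying (G1)--(G5), with these exponents in (G2), and $c>0$ for which \eqref{K}--\eqref{mass} has two different positive radial solutions.
\end{theorem}

\begin{remark}
For $b=0$ and $N=3$, the threshold in $\alpha$ for uniqueness for all $\beta<6$ therefore lies in $[4,\frac{14}3]$. We do not determine it, and we do not treat $N\ge4$.
\end{remark}

\section{Preliminaries for the uniqueness}

In Sections 3--6 we assume (G1)--(G3) and $N\in\{1,3\}$. Then $g\in C^1(0,\infty)$, and $s^2g'-sg\ge\alpha(sg-2G)\ge(\alpha-2)sg$. Hence, for $s>0$ and $0<\tau\le1$,
\begin{equation}\label{g}
sg'(s)\ge(\alpha-1)g(s),\qquad \tau^\beta G(s)\le G(\tau s)\le\tau^\alpha G(s),\qquad\int_0^1\frac{g'(s)}sds<\infty .
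\end{equation}
The last bound follows by integration by parts.

Every nontrivial solution of \eqref{K} has $\lambda>0$, because the Nehari and Pohozaev identities give $\lambda\|u\|_2^2=\int(NG(u)-\frac{N-2}2g(u)u)$. The hypotheses, with the same $\alpha,\beta$, are invariant under $g\mapsto C_1g(C_2\,\cdot)$. After a dilation we may thus study
\begin{equation}\label{S}
-\Delta u+u=g(u),\qquad 0<u\in H^1(\R^N).
\end{equation}
Put $e_N(r)=(1+r)^{(1-N)/2}e^{-r}$.

\begin{lemma}\label{sym}
After a translation, a solution of \eqref{S} is radial and $u'<0$ for $r>0$. Moreover $u\asymp e_N$, $u'/u\to-1$ as $r\to\infty$, and $\int_0^\infty g'(u(r))dr<\infty$.
\end{lemma}

\begin{proof}
Standard estimates give $u\in C^2$ and $u\le Ce^{-|x|/2}$, so $g(u)\le Ce^{-11|x|/6}$. From $u=(1-\Delta)^{-1}g(u)$ we get $u\asymp e_N$ and $\nabla u=-u\,(x/|x|+o(1))$ at infinity. The last assertion will follow from \eqref{g} by a change of variables. For $N=1$, symmetry and monotonicity follow from conservation of energy.

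For $N=3$ we use moving planes \cite{GNN}. Only the region near infinity needs comment, since $g'$ may be unbounded near $0$. Let $x^\mu$ be the reflection of $x$ in $\{x_1=\mu\}$, let $u^\mu(x)=u(x^\mu)$, and put $h=(u-u^\mu)_+1_{\{x_1>\mu\}}$. Then
$$\|h\|_{H^1}^2=\int_0^1\!\!\int g'(u_\tau)h^2dx\,d\tau,\qquad u_\tau=\tau u+(1-\tau)u^\mu .$$
Let $\mu$ be bounded below and $R$ large. If $h(x)>0$ and $|x|>R$, then $|x|\ge10|\mu|$. Otherwise $\mu>|x|/10$, and the bound $|x|-|x^\mu|\le C$ gives $|x-x^\mu|\le C$; then $\partial_1u<0$ between $x^\mu$ and $x$, a contradiction. On $|x|\ge\max\{R,10|\mu|\}$ we have $\partial_ru_\tau\le-u_\tau/2$, so by \eqref{g} the integral of $g'(u_\tau)$ along each ray of this region is uniformly small. The one-dimensional Sobolev inequality for $rh$ shows that $\{|x|>R\}$ contributes at most $\frac12\|h\|^2_{H^1}$ to the integral above. With this estimate the planes are started and moved as usual.
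\end{proof}

\subsection{The profile in dimension three}
Let $N=3$ and let $u$ be a radial solution of \eqref{S}. Set
$$U=ru,\qquad F=\frac{g(u)}u-1,\qquad\hbox{so that}\quad U''=-FU .$$
By \eqref{g}, $F$ decreases strictly from $F(0)>0$ to $-1$. So $U$ is first concave, and then convex and decreasing. It has a single critical point $r_+$, and $F>0$ on $[0,r_+]$. On $[r_+,\infty)$ we have $(U^2-U'^2)'=2(F+1)UU'\le0$. Therefore $-U'\le U$ everywhere, and
\begin{equation}\label{m}
m(r):=\frac r{U(r)^2}\int_r^\infty U^2\ \ge\ \frac r2 .
\end{equation}

A dot denotes $d/dt$, where $t=\log r$. We use the variables
$$\sigma=-\frac{ru'}u,\quad v=1-\sigma=\frac{rU'}U,\quad z=\frac43r^2,\quad\eta=\frac{r^2G(u)}{u^2},\quad j=\frac{r^2F}\sigma,$$
$$k=6-\frac{ug(u)}{G(u)}\in\Big(0,\frac43\Big),\qquad E=j-3v,$$
and we define $\rho$ and $H$ by
\begin{equation}\label{rho}
2\eta=\sigma(\rho+v)+\frac z4,\qquad H=\sigma\rho+z .
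\end{equation}
As $r\to0$ we have $\sigma\to0$ and $E\to0$. The equation gives
\begin{equation}\label{sys}
\begin{gathered}
E=3\rho-\frac{k\eta}\sigma,\qquad\dot\sigma=\sigma(2v+E),\\
\dot\rho=4\sigma\rho-(1+\rho)E-z,\qquad\dot H=(1-2v)H+k\eta+3vz .
\end{gathered}
\end{equation}

\begin{lemma}\label{prof}
We have $r_+\le\frac12$ and $H\le2m+2r^2$. On $(0,r_+]$,
\begin{equation}\label{b1}
\frac{20}9\rho+\frac{11}9v\le 2v+E,\qquad E\le\frac76\sigma,\qquad\sigma\ge\frac{r^2}{r_+^2},
\end{equation}
\begin{equation}\label{b2}
z\le\frac\sigma3,\qquad z\le\frac23\sigma(\rho+v),\qquad-\frac{1+\sigma}2z\le\rho\le\frac{13+9\sigma}{42}.
\end{equation}
Moreover $\dot\sigma>0$ on $(0,r_+)$.
\end{lemma}

\begin{proof}
On $(0,r_+]$ we have $j>0$, and \eqref{g} gives $\dot j\le j(3-j-\frac{11}3\sigma)$. So $E_1=E-\frac76\sigma$ satisfies
$$\dot E_1\le E_1\Big(\frac{11}6\sigma-3-E_1\Big)-\frac{11}6\sigma v .$$
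Since $E_1\to0$ as $r\to0$, we get $E_1\le0$. Hence $r^2/\sigma$, whose logarithmic derivative is $2\sigma-E$, is increasing. This proves the last two bounds in \eqref{b1}.

The Pohozaev function $P=r^3(u'^2+2G(u)-u^2)+r^2uu'=ru^2(\sigma\rho-z/2)$ satisfies
\begin{equation}\label{P}
P'=kr^2G(u)-2U^2,\qquad P(0)=P(\infty)=0 .
\end{equation}
Thus $P\le2\int_r^\infty U^2$, which is $H\le2m+2r^2$. For $r\le r_+$ we bound $U$ by its tangent at $r$, and obtain $P\ge-2\int_0^rU^2\ge-\frac23rU^2(1+\sigma+\sigma^2)$. This is the lower bound for $\rho$.

Next, $kG(u)\le\frac27ug(u)$, and $\int_{r_+}^\infty r^2ug(u)=\int_{r_+}^\infty(U'^2+U^2)\le2\int_{r_+}^\infty U^2$. Hence $P(r_+)\ge\frac{10}7\int_{r_+}^\infty U^2\ge\frac57U(r_+)^2$, that is, $2\eta(r_+)\ge r_+^2+\frac57r_+$. It follows that
$$\frac76\ge j(r_+)\ge\frac{14}3\eta(r_+)-r_+^2\ge\frac53r_++\frac43r_+^2 .$$
So $r_+\le\frac12$, and then $z\le\sigma/3$. We also get $2\eta\ge\frac73r^2$ at $r_+$, and hence on $(0,r_+]$, because $G(u)/u^2$ decreases in $r$. This is the second bound in \eqref{b2}.

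Finally, $k\le\frac43$ gives $E\ge\frac73\rho-\frac23v-\frac z{6\sigma}$. Together with the two bounds for $z$, this yields the first bound in \eqref{b1} and the upper bound for $\rho$. Since $\rho\ge-z\ge-\frac23(\rho+v)$, we have $\rho\ge-\frac25v$, and so $2v+E\ge v/3$.
\end{proof}

We denote by $r_-\in(0,r_+)$ the radius where $\sigma=\frac34$. Then $\sigma>\frac34$ exactly on $(r_-,\infty)$.

\begin{lemma}\label{apriori}
Let $N\in\{1,3\}$ and let $u$ be a radial solution of \eqref{S} with $u(0)=s$. Then $1<g(s)/s\le C$ and $u\le Cse^{-r/2}$, where $C=C(\alpha,\beta)$. In particular $\|u\|_2\asymp\|\nabla u\|_2\asymp s$.
\end{lemma}

\begin{proof}
We may assume $s=1$. If $N=1$, then $2G(1)=1$ and $u'^2=u^2-2G(u)\ge u^2-u^\alpha$, which gives both bounds.

Let $N=3$ and $\varepsilon=g(1)^{-1/2}<1$. Since $u\ge\frac12$ on $[0,\varepsilon]$ and $k\ge6-\beta$, \eqref{g} and \eqref{P} give $\varepsilon\le C\int_0^\infty U^2$. At $r_+$ we have $r^2g(u)/u=j+r^2\le\frac32$. This bound persists for $r\ge r_+$, by \eqref{g} and the decrease of $U$. Hence $U\le CU(r_+)e^{-r/2}$. The same bound at $r_+$ gives $u(r_+)^{\beta-2}\le C\varepsilon^2/r_+^2$. Therefore
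$$\varepsilon\le CU(r_+)^2\le C\varepsilon^{4/(\beta-2)}.$$
As $\beta<6$, $\varepsilon$ is bounded below. The statement on the norms follows from the two bounds and the equation.
\end{proof}

\section{A barrier for the linearized equation}

In Sections 4 and 5, $N=3$ and $u$ is a radial solution of \eqref{S}. Multiplication by $r$ turns the radial linearized operator into
$$L=-\frac{d^2}{dr^2}+1-g'(u)\quad\hbox{on }(0,\infty),$$
with a Dirichlet condition at $0$. With $V=g'(u)-g(u)/u\ge\frac83g(u)/u$ we have
\begin{equation}\label{LU}
LU=-VU,\qquad LU'=-\frac VrU,\qquad L(rU')=(2F-V)U .
\end{equation}
In particular $\sigma U=U-rU'$ satisfies $L(\sigma U)=-2FU$.

Suppose that $L\chi=nU$ for a constant $n$ and that $\chi(0)=0$. Put $y=\chi/(\sigma U)$ and $w=(\sigma U)^2/r$. Then $\dot w=(2j-1)w$, and
\begin{equation}\label{y}
-w\dot y=\int_0^r\big(2FU\chi+n\sigma U^2\big),\qquad-\frac d{dt}(w\dot y)=w\Big(2jy+\frac{nr^2}\sigma\Big).
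\end{equation}
Let $\chi_0$ be the solution with $n=0$, $\chi_0'(0)=1$, and let $\chi_1$ be the one with $n=1$, $\chi_1'(0)=0$. The corresponding functions $y$ are denoted by $y_0,y_1$.

The quotient $A=\dot y_0/(y_0+\dot y_0)$ tends to $2$ as $r\to0$ and solves $\dot A=A-2A^2+2j(A-1)$. It cannot blow up to $+\infty$, and $\dot y_0<0$ as long as $A>0$. For $D=A-2v$ we obtain
\begin{equation}\label{D}
\dot D=D(1-2v+2E-2D)+2vE,\qquad D\to0\ \hbox{ as }r\to0 .
\end{equation}
For the Sobolev critical bubble, $\rho$, $E$ and $D$ all vanish. We need a lower bound for $D$ that stays accurate in this limit. On $(0,r_+)$ define
$$\xi=\frac1{1+\rho},\qquad\kappa=1-\xi=\xi\rho,\qquad Z=\xi^2z,\qquad\omega=\frac23\sigma^2+\frac13\sigma^{14},$$
and
\begin{equation}\label{B}
B=B_0-Z-\omega H,\qquad B_0=\nu\kappa^2-2v\kappa,\qquad
\nu=\begin{cases}1&\hbox{if }\rho\le0,\\2&\hbox{if }\rho>0.\end{cases}
\end{equation}
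The function $B$ is $C^1$.

\begin{lemma}\label{sub}
At every $r\in(0,r_+)$ where $z\le v$,
$$\cC:=B(1-2v+2E-2B)+2vE-\dot B\ge0 .$$
\end{lemma}

\begin{proof}
We use \eqref{sys}, together with $\dot\kappa=\xi(4\sigma\kappa-E)-Z$, $\dot z=2z$ and $\dot\omega=(2\omega+4\sigma^{14})(2v+E)$. This gives $\cC=\cC_1+\cC_2+\cC_3$, where
\begin{align*}
\cC_1&=\kappa\big[2v+(6\nu-8)v\kappa-7\nu\kappa+8\nu\kappa^2-2\nu^2\kappa^3+2(\nu-1)E\big],\\
\cC_2&=Z\big[1-(8-2\nu)\kappa+4\nu\kappa^2+2\kappa\xi z\big],\\
\cC_3&=4\sigma^{14}(2v+E)H+\omega H(4v+4B_0-4Z-2\omega H)+\omega(k\eta+3vz).
\end{align*}

\emph{Step 1: the case $\rho\le0$.} By \eqref{b2}, $\xi\sigma\le1$, $0\le H\le z$ and $|\kappa|\le\xi z\le\frac23\sigma v\le\frac16$. Hence
\begin{equation}\label{neg}
B_0\ge0,\qquad Z\le\tfrac23v,\qquad\omega H\le\tfrac23v,
\end{equation}
and so $\cC_3\ge0$. Also $\xi=1+|\kappa|$ and $Z\ge2\xi|\kappa|/(1+\sigma)$. Thus
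\begin{align*}
\cC_1+\cC_2&\ge\xi|\kappa|\Big[\frac{2(1+5|\kappa|+4\kappa^2)}{1+\sigma}-2v-7|\kappa|-2\kappa^2\Big]\\
&\ge\xi|\kappa|\Big[\frac{2\sigma^2}{1+\sigma}-2\sigma|\kappa|\Big]\ge0 .
\end{align*}

\emph{Step 2: reduction of the case $\rho>0$.} Now
\begin{equation}\label{kap}
\rho\le\frac{13+9\sigma}{42}<0.53,\qquad\kappa\le\frac{13+9\sigma}{55+9\sigma}\le\frac{11}{32}.
\end{equation}
Fix $\sigma,\rho,z$, and regard $k\in[0,\frac43]$ as a free parameter, with $\eta$ and $E$ given by \eqref{rho} and \eqref{sys}. The first inequality of \eqref{b1} remains true. Since $\cC$ is affine in $k$, it is enough to treat $k=0$ and $k=\frac43$. Write $\cC=\rho S_k+zT_k$. With $d=8\kappa-30\kappa^2+24\kappa^3-8\kappa^4$,
\begin{align*}
S_k={}&v\xi(2-k+4\kappa)-k\kappa-d+\sigma^{15}\big[(8-2k)v+(12-2k)\rho\big]\\
&+\sigma\omega\Big[4v-8v\kappa+8\kappa^2-2\sigma\omega\rho+\frac k2\Big(1+\frac v\rho\Big)\Big],\\
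T_k={}&\xi^2(1-4\kappa+8\kappa^2+2\kappa\xi z)+4\sigma^{14}\Big(2v+E-\frac k8\rho\Big)+\frac k8\Big(\omega-\frac{2\kappa}\sigma\Big)\\
&+\omega\big[7v-8v\kappa+8\kappa^2-4\sigma\rho(\xi^2+\omega)-z(4\xi^2+2\omega)\big].
\end{align*}
We shall prove
\begin{equation}\label{ST}
S_0\ge0,\quad T_0\ge0,\quad S_{4/3}\ge\frac{(1-3\sigma)_+}9,\quad T_{4/3}\ge-\frac{\kappa(1-3\sigma)_+}{3\sigma}.
\end{equation}
This suffices, because $\rho\ge\kappa$ and $z\le\sigma/3$. We shall use
$$2(\sigma\omega)^2\le\tfrac89\sigma^6+\tfrac{10}9\sigma^{15},\qquad 4v-8v\kappa+8\kappa^2\ge2(1-\sigma^2).$$
All decimals below are exact numbers, rounded in the safe direction.

\emph{Step 3: $S_0$.} We have $S_0\ge p_0+p_1\rho-d$, where
$$p_0=2v+\tfrac43(\sigma^3-\sigma^5)+8v\sigma^{15},\qquad p_1=\tfrac{98}9\sigma^{15}-\tfrac89\sigma^6 .$$
The function $p_0$ increases with $v$, since its derivative is at least $2-\frac35-8(\frac78)^{14}>0$. The function $p_1$ decreases with $v$ where it is positive, and $p_1\ge-0.1$. Evaluation at the endpoints gives
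\begin{center}\small
\begin{tabular}{c|cccccc}
$v\in$&$[0,.01]$&$[.01,.04]$&$[.04,.09]$&$[.09,.14]$&$[.14,.2]$&$[.2,1]$\\\hline
$p_0\ge$&$0$&$.11$&$.34$&$.52$&$.61$&$.70$\\
$p_1\ge$&$8$&$5.2$&$2.1$&$.7$&$.1$&$-.1$
\end{tabular}
\end{center}
Now $d\le8\kappa-26\kappa^2$ on $[0,\frac16]$, and $d$ decreases on $[\frac16,\frac12]$. So $d-p\rho\le(8-p)^2/104$ for $0\le p\le8$. This gives $S_0\ge0$ in the first five columns. In the last one, $S_0\ge0.70-0.053-\frac{64}{104}>0$.

\emph{Step 4: $S_{4/3}$.} Put $s=\kappa-\frac15$. On the range \eqref{kap},
$$d+\tfrac43\kappa=\tfrac{1586}{1875}-\tfrac{16}{375}s-17.52s^2+17.6s^3-8s^4\le0.847-15s^2 .$$
Using also $1/\rho=1/\kappa-1\ge4-25s$, we get $S_{4/3}\ge q_0+q_1s+q_2s^2+q_3\rho$, where
\begin{align*}
q_0&=\tfrac{88}{75}v-0.847+\tfrac23\sigma^3\big(\tfrac{74}{75}+\tfrac{76}{15}v\big),&q_2&=15-4v+\tfrac{16}3\sigma^3\ge11,\\
q_1&=\tfrac{26}{15}v+\tfrac23\sigma^3\big(\tfrac{16}5-\tfrac{74}3v\big),&q_3&=\tfrac{74}9\sigma^{15}-\tfrac89\sigma^6 .
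\end{align*}
For $\sigma\le\frac13$ we have $0\le q_1\le\frac{26}{15}v$, $v^2\le1-\frac53\sigma$ and $q_3\rho\ge-0.0005$. Therefore
$$S_{4/3}\ge q_0-\frac{q_1^2}{44}-0.0005\ge0.257-1.06\sigma+2.9\sigma^3\ge\frac{1-3\sigma}9 .$$
On $[\frac13,1]$, the function $q_0$ has a local minimum in $(.43,.44)$, a local maximum in $(.73,.74)$, and no other critical point. Each of $q_1,q_3$ has one critical point there, a minimum in $(.70,.71)$. This gives
\begin{center}\small
\begin{tabular}{c|cccccc}
$\sigma\in$&$[\frac13,.5]$&$[.5,.6]$&$[.6,.85]$&$[.85,.9]$&$[.9,.94]$&$[.94,1]$\\\hline
$q_0\ge$&$.027$&$.032$&$.044$&$-.004$&$-.062$&$-.19$\\
$|q_1|\le$&$.83$&$.27$&$.45$&$.54$&$1.06$&$2.14$\\
$q_2\ge$&$11$&$11$&$11$&$11$&$11$&$19$\\
$q_3\ge$&$-.014$&$-.038$&$-.066$&$.38$&$1.2$&$2.6$
\end{tabular}
\end{center}
Let $\bar q_i$ be the entries of a column. In the first three columns, $S_{4/3}\ge\bar q_0-\bar q_1^2/44+0.53\bar q_3>0$. In the last three we use $\rho\ge\frac15+s$, and get $S_{4/3}\ge\bar q_0+\bar q_3/5-(\bar q_1+\bar q_3)^2/(4\bar q_2)>0$.

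\emph{Step 5: $T_k$.} The function $h=\xi^2(1-4\kappa+8\kappa^2)$ decreases for $\kappa\le\frac38$, so $h\ge0.245$. Moreover
$$h-4\kappa+12\kappa^2=(1-5\kappa+2\kappa^2)^2+4\kappa^4\ge0 .$$
Since $z\le v$, the square bracket in $T_k$ is at least $v(3-2\omega)-4\kappa+12\kappa^2-4\sigma\omega\rho$. Also $2v+E-\frac k8\rho\ge2\rho$. Hence $T_k\ge T+\frac k8(\omega-2\kappa/\sigma)$, where
$$T=0.245(1-\omega)+\omega v(3-2\omega)-\gamma\rho,\qquad\gamma=\big(\tfrac{16}9\sigma^5-\tfrac{52}9\sigma^{14}\big)_+\le0.336 .$$
If $\sigma\le\frac13$, then $T\ge0.245+\sigma^2\ge0.237+\sigma/8\ge\kappa$, which gives \eqref{ST}.

If $\sigma\ge\frac13$, we need $T+\frac\omega6\ge\max\{\frac\omega6,\frac\kappa{3\sigma}\}$. For $\sigma\ge0.88$ this holds because $\gamma=0$, so that $T+\frac\omega6\ge\frac16$. For $\sigma\le0.88$ we have $T+\frac\omega6\ge0.245-0.08\omega+1.3\sigma^2v-\gamma\rho$, and
\begin{center}\small
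\begin{tabular}{c|ccccc}
$\sigma\in$&$\omega\le$&$\sigma^2v\ge$&$\gamma\rho\le$&$T+\omega/6\ge$&$\kappa/(3\sigma)\le$\\\hline
$[\frac13,.55]$&$.202$&$.074$&$.039$&$.28$&$.276$\\
$[.55,.8]$&$.442$&$.128$&$.162$&$.21$&$.182$\\
$[.8,.88]$&$.573$&$.092$&$.168$&$.15$&$.136$
\end{tabular}
\end{center}
This completes the proof of \eqref{ST}.
\end{proof}

\begin{lemma}\label{pos}
Let $r\in(0,r_+)$. Suppose that either $v\ge\frac14$, or
\begin{equation}\label{small}
v\le\tfrac14,\qquad r^2\le4\sigma v^2,\qquad H\le2v+\tfrac92v^2 .
\end{equation}
Then $z\le v$ and $2v+B>0$.
\end{lemma}

\begin{proof}
The bound $z\le v$ follows from $z\le\sigma/3$ in the first case and from $z\le\frac{16}3\sigma v^2$ in the second. If $\rho\le0$, then $2v+B>0$ by \eqref{neg}. Let $\rho>0$, and note that $B_0\ge-v^2/2$.

If $v\ge\frac14$, then $\omega\le\frac25$, $z\le\frac14$ and $\rho\le\frac12$. By convexity in $\rho$,
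$$Z+\omega H\le\tfrac14\xi^2+\tfrac25\big(\tfrac34\rho+\tfrac14\big)<0.37<2v-v^2/2 .$$

Now assume \eqref{small}. The second derivative of $(1+6v)\sigma^{14}$ in $v$ is $\sigma^{12}(14+1260v)\le44$. Hence $(1+6v)\sigma^{14}\le1-8v+22v^2$, and
$$\omega\le\frac{1+4v^3}{1+6v}\le\frac3{3+16v}.$$
If $\kappa\le v$, then $\sigma\rho\le v$, and
$$\frac{Z+\omega H}v\le\omega+\frac{16}3\sigma v(1+\omega)<2-\frac v2 .$$
The last inequality reduces to $1-\frac v2-\frac{184}9v^2+\frac{256}9v^3>0$, and this polynomial decreases on $[0,\frac14]$ to $\frac1{24}$. If $\kappa\ge v$, then $B_0\ge0$ and $\xi\le\sigma$. Since $\sigma^3(1+\frac{16}3v)<\frac98$,
$$\frac{Z+\omega H}v\le\frac{16}3\sigma^3v+\frac{2+\frac92v}{1+\frac{16}3v}\le\frac{2+\frac{21}2v}{1+\frac{16}3v}<2 .\qedhere$$
\end{proof}

\begin{proposition}\label{inner}
We have $\dot y_0<0$ and $\dot y_1\le0$ on $(0,r_-]$. The same is true on $(0,r_*]$ if $r_*\in(r_-,r_+)$ is a radius at which
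\begin{equation}\label{star}
2m+r^2\le2v+\tfrac12v^2+4(v-r)_+^2 .
\end{equation}
\end{proposition}

\begin{proof}
On $[r_-,r_*]$ the left side of \eqref{star} has $t$-derivative $2(1-2v)m>0$, and the right side decreases. So \eqref{star} holds on this whole interval. We check that it implies \eqref{small}. If $r\ge v$, then \eqref{m} gives $r+r^2\le2v+v^2/2$. This forces $r^2\le4\sigma v^2$, because $2v\sqrt\sigma+4\sigma v^2\ge2v+v^2$. If $r<v$, the same bound is obvious. In both cases
$$H\le2m+2r^2\le2v+\tfrac12v^2+r^2+4(v-r)_+^2\le2v+\tfrac92v^2 .$$

Thus Lemmas \ref{sub} and \ref{pos} apply on the interval in question. As $r\to0$, we have $3\rho\to\lim k\eta/\sigma>0$, so $B\to-2\lim\kappa\xi<0$. Comparison in \eqref{D} gives $D>B$. Hence $A>2v+B>0$ and $\dot y_0<0$.

Put $\Pi_i=-w\dot y_i$ and $Y=\Pi_0(y_1+\frac1{2F})-\Pi_1y_0$. By \eqref{y},
$$\dot Y=\Pi_0\frac d{dt}\frac1{2F}\ge0,\qquad\frac d{dt}\frac{\Pi_1}{\Pi_0}=\frac{2wjY}{\Pi_0^2}.$$
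Near $0$ we have $\Pi_0\asymp r^3$, $\Pi_1=O(r^5)$, $y_0=O(r^{-2})$ and $y_1=O(1)$. So $Y$ and $\Pi_1/\Pi_0$ tend to $0$ there, and therefore $\Pi_1\ge0$.
\end{proof}

\section{The Morse index under the mass constraint}

Let $Q$ be the quadratic form of $L$ on $H^1_0(0,\infty)$. By \eqref{LU},
$$L\big((\sigma-\tfrac34)U\big)=\big(\tfrac34V-2F\big)U\ge2U .$$
So $(\sigma-\frac34)U$ is a positive strict supersolution on $(r_-,\infty)$, and $Q$ is positive definite on $H_0^1(r_-,\infty)$.

Since $g'(u)\in L^1(0,\infty)$, the essential spectrum of $L$ is $[1,\infty)$, and $L\Gamma=0$ has a solution with $\Gamma\sim-\Gamma'\sim e^{-r}$ at infinity. By the positivity just proved, $\Gamma>0$ on $(r_-,\infty)$. Every $H^1$ solution of $L\chi=nU$ satisfies
\begin{equation}\label{tail}
\Gamma^2(\chi/\Gamma)'=n\int_r^\infty U\Gamma .
\end{equation}
Hence $\chi,\chi'=O(re^{-r})$, and $\chi>0$ near infinity if $n>0$.

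\begin{lemma}\label{chi1}
$\chi_1<0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
We have $y_1(0^+)<0$, so $\chi_1<0$ on $(0,r_-]$ by Proposition \ref{inner}. Suppose that $\chi_1$ has a first zero $R>r_-$. Put $J(r)=\int_0^rU^2/(rU^2)$. Then $J\ge\frac13$ and $\dot J=1-(1+2v)J$. We claim that $J(R)\ge\frac12$.

The last bound in \eqref{b1} gives $U(sr_+)\ge se^{(1-s^2)/2}U(r_+)$ for $s\le1$. Hence
$$J(r_+)\ge\int_0^1s^2e^{1-s^2}ds\ge\frac13+\frac2{15}+\frac4{105}>\frac12 .$$
Since $\dot J\ge1-J$ beyond $r_+$, the claim holds if $R\ge r_+$.

If $R<r_+$, let $R_1\in[r_-,R)$ be a minimum point of $y_1$ on $(0,R]$. On $[R_1,R]$, \eqref{y} gives $\frac d{dt}(w\dot y_1)\le|y_1(R_1)|(\dot w+w)$, and $rw$ is increasing. Thus $\dot y_1\le|y_1(R_1)|\,r/R_1$, which forces $R\ge2R_1\ge2r_-$. As $\dot J\ge1-\frac32J$ beyond $r_-$, we get $J(R)\ge\frac23-\frac132^{-3/2}>\frac12$. The claim is proved.

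Now let $\zeta=U/R-U'$. Then $\zeta(R)>0$, and $L\zeta=VU(\frac1r-\frac1R)>0$ on $(0,R)$. Green's formula gives the contradiction
$$0>\int_0^R\chi_1L\zeta=\zeta(R)\chi_1'(R)+\int_0^R\zeta U\ge U(R)^2\Big(J(R)-\frac12\Big)\ge0.\qedhere$$
\end{proof}

\begin{lemma}\label{outer}
Let $\chi\in H^1_0(0,\infty)$ solve $L\chi=nU$ with $n\ge0$ and $\chi'(0)>0$. Then $\int_0^\infty U\chi<0$.
\end{lemma}

\begin{proof}
Suppose that $\int_0^\infty U\chi\ge0$.

\emph{Step 1: the first critical point of $y$.} On $(0,r_+)$, the function $rU'$ is a positive strict subsolution of $L$ that vanishes at both ends. So $\chi$ has a first zero $R<r_+$. By \eqref{y}, $\dot y<0$ on $(0,R]$. Let $r_*\in(R,\infty]$ be the first zero of $\dot y$. Since $y=\chi'(0)y_0+ny_1$, Proposition \ref{inner} gives $r_*>r_-$.

On $(0,r_*)$, $\chi$ changes sign only at $R$. Also $w\dot y\to0$ as $r\to r_*$. By \eqref{y} and the monotonicity of $F$,
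$$0\ge\int_0^{r_*}FU\chi>F(R)\int_0^{r_*}U\chi .$$
As $F(R)>0$, we conclude that $r_*<\infty$ and $\int_{r_*}^\infty U\chi>0$.

Multiply $\chi$ and $n$ by a positive constant so that $y(r_*)=-1$. Then $\psi=\chi+\sigma U$ satisfies
$$L\psi=(n-2F)U=nU+2U'',\qquad\psi(r_*)=\psi'(r_*)=0 .$$
The Wronskian $\Gamma\psi'-\Gamma'\psi$ vanishes at $r_*$ and at infinity. Its derivative is $(2F-n)U\Gamma$, and $F$ decreases, so the Wronskian is nonnegative. Thus $\psi\ge0$ on $[r_*,\infty)$.

\emph{Step 2: three identities.} In this step $r,v,m$ are evaluated at $r_*$, and we write
$$\langle f\rangle=\frac{r_*}{U(r_*)^2}\int_{r_*}^\infty f,\qquad\Lambda=\langle VU\psi\rangle,\qquad\langle U'^2\rangle=m+\tau .$$
We test the equation for $\psi$ with the three functions in \eqref{LU}. In the second test we use $\psi\ge0$ and the fact that the radius is at least $r_*$. In the third we use $V-2F\ge\frac14V+2$. The results are
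\begin{align*}
\Lambda&=2v+2(m+\tau)-nm,\\
\Lambda&\ge\tfrac n2r^2+v^2,\\
\tfrac n2(m+r^2)+v^2+m+\tau&\ge\tfrac14\Lambda+2\langle U\psi\rangle .
\end{align*}
By Step 1, $2\langle U\psi\rangle\ge2\langle\sigma U^2\rangle=3m+r^2$. The last two relations therefore give
$$n\big(m+\tfrac34r^2\big)\ge4m+2r^2-2\tau_+-\tfrac32v^2 .$$
Since $(4m+2r^2)(m+\frac12r^2)\ge(4m+r^2)(m+\frac34r^2)$, it follows that
$$n\big(m+\tfrac12r^2\big)\ge4m+r^2-2\tau_+-\tfrac32v^2 .$$
By the first two relations, the left side is at most $2v+2m+2\tau_+-v^2$. Hence
\begin{equation}\label{out}
2m+r^2\le2v+\tfrac12v^2+4\tau_+ .
\end{equation}

\emph{Step 3: conclusion.} If $v\le r$ at $r_*$, then $|U'|\le U$ on $[r_*,\infty)$, because $U'/U$ decreases on $(0,r_+)$. So $\tau\le0$. In particular $v(r_*)\le0$ is impossible, since then $v^2\le r^2$ and \eqref{out} fails. Thus $r_*\in(r_-,r_+)$.

Suppose that $v_*:=v(r_*)>r_*$. At radii where $r\le v\le\frac14$ we have $\rho\ge-z\ge-\frac43v^2$, so \eqref{b1} gives $\sigma j\ge\frac{20}9\sigma(\rho+v)\ge v$. Hence $(rU')'=u(v-\sigma j)\le0$ there. These are exactly the radii beyond $r_*$ where $U'\ge U$, and $U\ge U(r_*)$ at them. Consequently
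$$\tau\le r_*\int_{r_*}^{v_*}\Big(\frac{v_*^2}{s^2}-1\Big)ds=(v_*-r_*)^2 .$$
In all cases \eqref{star} holds at $r_*$. Proposition \ref{inner} gives $\dot y(r_*)<0$, a contradiction.
\end{proof}

\begin{proposition}\label{index}
Let $N\in\{1,3\}$ and let $u$ be a radial solution of \eqref{S}. The space $\{\varphi\in H^1_{rad}(\R^N):\int u\varphi=0\}$ has no two-dimensional subspace on which
$$\int_{\R^N}\big(|\nabla\varphi|^2+\varphi^2-g'(u)\varphi^2\big)dx\le0 .$$
\end{proposition}

\begin{proof}
If $N=1$, then $u'$ is an odd element of the kernel with one zero. So only the first even eigenvalue is nonpositive, and the claim follows.

Let $N=3$. We may assume that $L$ has a second eigenvalue $\mu_2\le0$. By Proposition \ref{inner}, $\chi_0$ has at most one zero in $(0,r_-]$. Since $Q>0$ on $H_0^1(r_-,\infty)$, it has at most one zero in $(r_-,\infty)$, and none if $\chi_0\in H^1$. By Sturm's oscillation theorem, $L$ has exactly two nonpositive eigenvalues.

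If $\mu_2=0$, put $\chi=\chi_0$ and $n=0$. If $\mu_2<0$, put $\chi=L^{-1}U=\chi_1+\chi'(0)\chi_0$ and $n=1$. In the second case $\chi_0$ has two zeros, so it is positive near infinity. Then $\chi'(0)>0$, by Lemma \ref{chi1} and \eqref{tail}.

In both cases Lemma \ref{outer} gives $\int U\chi<0$. So $\chi\notin U^\perp$, $Q(\chi)=n\int U\chi\le0$, and $\chi$ is $Q$-orthogonal to $U^\perp$. If $Q\le0$ on a plane in $U^\perp$, adding $\chi$ would give a three-dimensional space on which $Q\le0$. This is impossible.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{lemma}\label{nondeg}
Let $(\lambda,u)$ be a positive radial solution of \eqref{K}. The Hessian $\mathcal H$ of $I+\frac\lambda2\|\cdot\|_2^2$ at $u$ has Morse index one and trivial kernel on the radial functions orthogonal to $u$ in $L^2$.
\end{lemma}

\begin{proof}
We have
$$\mathcal H(\varphi)=(a+b\|\nabla u\|_2^2)\|\nabla\varphi\|_2^2+\int(\lambda-g'(u))\varphi^2+2b\Big(\int\nabla u\cdot\nabla\varphi\Big)^2 .$$
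The last term is nonnegative. By Proposition \ref{index} and a dilation, $u^\perp$ contains no plane of radial functions on which $\mathcal H\le0$.

On the other hand, $\varphi_0=\frac N2u+x\cdot\nabla u$ lies in $u^\perp$. As in \cite[Section 3]{HLZZ}, (G3) and the Pohozaev identity give
\begin{align*}
\mathcal H(\varphi_0)&=\frac{d^2}{dt^2}I[t\star u]\Big|_{t=1}\\
&\le\Big(N+2-\frac{N\alpha}2\Big)a\|\nabla u\|_2^2+\Big(N+4-\frac{N\alpha}2\Big)b\|\nabla u\|_2^4<0 .
\end{align*}
So the index is one. A nonzero element of the kernel would span with $\varphi_0$ a plane on which $\mathcal H\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\theta\in[0,1]$ let $g_\theta(s)=\theta g(s)+(1-\theta)|s|^{\alpha-2}s$. It satisfies (G1)--(G3) with the same exponents. We use the dilation that relates Kirchhoff and semilinear equations (see \cite{Az}). For $\lambda>0$ and $W\in H^1$, let $\ell=\ell(\lambda,W)$ be the unique positive root of
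\begin{equation}\label{ell}
\lambda\ell^2=a+b\ell^{N-2}\|\nabla W\|_2^2 .
\end{equation}
It depends smoothly on $(\lambda,W)$. The function $u=W(\cdot/\ell)$ solves \eqref{K}--\eqref{mass} for $g_\theta$ if and only if
\begin{equation}\label{Phi}
\Phi(\theta,\lambda,W):=\big(W-\lambda^{-1}(1-\Delta)^{-1}g_\theta(W),\ \ell^N\|W\|_2^2-c\big)=0 .
\end{equation}

\emph{The functional setting.} Let $X$ be the space of radial $C^1$ functions with finite norm $\sup(|W|+|W'|)/e_N$. Let $\mathcal O\subset X$ be the open set where $\inf W/e_N>0$ and $\limsup_{r\to\infty}W'/e_N<0$. By Lemma \ref{sym}, every positive solution lies in $\mathcal O$ after a translation.

The map $W\mapsto(1-\Delta)^{-1}g_\theta(W)$ is $C^1$ from $\mathcal O$ to $X$, with compact derivative. This is clear if $g_\theta(W)$ is cut off outside a ball of radius $R$. By the formula for the radial Green function, the part cut off contributes to the derivative an operator of norm at most
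$$C\int_R^\infty g_\theta'(W)dr\le C\int_0^{W(R)}\frac{g_\theta'(s)}sds .$$
By \eqref{g} this tends to $0$ as $R\to\infty$, locally uniformly in $\mathcal O$. So $\Phi$ is $C^1$, and $\partial_{(\lambda,W)}\Phi$ is Fredholm of index zero.

\emph{Invertibility.} Let $(\lambda_1,W_1)$ be in the kernel of this derivative at a zero of $\Phi$, and let $\ell_1$ be the induced variation of $\ell$. The variation of $u$ is $\varphi=W_1(\cdot/\ell)-\frac{\ell_1}\ell x\cdot\nabla u$. It satisfies $\int u\varphi=0$ and $\mathcal H(\varphi,\cdot)=-\lambda_1(u,\cdot)_{L^2}$. Lemma \ref{nondeg} gives $\varphi=0$, and hence $\lambda_1=0$. Then $\lambda\ell^2=a+b\|\nabla u\|_2^2$ gives $\ell_1=0$, and so $W_1=0$.

\emph{Compactness.} At a zero of $\Phi$ put $s=W(0)$. Lemma \ref{apriori}, applied to $g_\theta/\lambda$, gives $\lambda\asymp g_\theta(s)/s$ and $\|W\|_2\asymp\|\nabla W\|_2\asymp s$. By \eqref{ell},
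$$c\asymp s^2\lambda^{-N/2}+\big(b^Ns^8\lambda^{-N}\big)^{1/(4-N)} .$$
Since $\alpha-2>8/N$, the right side tends to $\infty$ as $s\to0$ and to $0$ as $s\to\infty$, uniformly in $\theta$. So $s$ and $\lambda$ stay in a compact subset of $(0,\infty)$, and $g_\theta(W)\le Ce^{-11r/6}$. It follows that $\Phi^{-1}(0)$ is compact in $[0,1]\times(0,\infty)\times\mathcal O$.

By the implicit function theorem, the number of solutions of \eqref{Phi} is finite and does not depend on $\theta$. For $\theta=0$, Kwong's theorem \cite{Kw} (or direct integration if $N=1$) shows that $W$ is a multiple of a fixed function and that $\lambda=C_0s^{\alpha-2}$. Then \eqref{ell} and the constraint become
\begin{equation}\label{pure}
s^{\alpha-2-8/N}=C_1a\,s^{-4/N}c^{-2/N}+C_2b\,c^{1-4/N},
\end{equation}
with positive constants $C_i$. This equation has exactly one root $s>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
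The first assertion is Lemma \ref{nondeg}. The implicit function theorem, with $c$ as the parameter in \eqref{Phi}, shows that $(\lambda,W,\ell)$ is $C^1$ in $c$. By the equation, $W''$ decays exponentially and depends continuously on $c$. Hence $u_c=W(\cdot/\ell)$ is $C^1$ with values in $H^1$. The level $M_c$ is attained by a positive solution \cite{HLZZ,J}, so $M_c=I[u_c]$. Therefore $M_c'=-\lambda_c\int u_c\partial_cu_c=-\lambda_c/2$.
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T4}}

We start from a pure power and raise the exponent quickly just above the maximum of a solution. The solution is not affected, but it ceases to be a ground state.

Let $I_0$ and $I_\infty$ be the functionals for $G_0(s)=|s|^\alpha$ and $G_\infty(s)=\max\{|s|^\alpha,|s|^\beta\}$. Let $u_c^0$ be the positive radial solution of mass $c$ for $G_0$. Formula \eqref{pure} remains valid in the settings of both theorems. It shows that $u_c^0$ is unique and that $u_c^0(0)$ decreases continuously and strictly from $\infty$ to $0$. Define $c_1$ by $u^0_{c_1}(0)=1$, and write $u=u_{c_1}^0$.

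\begin{lemma}\label{cap}
Under the assumptions of Theorem \ref{T3} or Theorem \ref{T4}, there is $\tilde u\in S_{c_1}$ with $\max_{t>0}I_\infty[t\star\tilde u]<I_0[u]$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ be the frequency of $u$, and let $K=a+b\|\nabla u\|_2^2$. Then
$$u(x)=1-\vartheta|x|^2+O(|x|^4),\qquad\vartheta=\frac{\alpha-\lambda}{2NK}.$$
For $0\le\Psi\in C_c^\infty(\R^N)$, let $u_\varepsilon\in S_{c_1}$ be the positive multiple of $u+\varepsilon^2\Psi(\cdot/\varepsilon)$ with mass $c_1$. The normalizing factor is $1+O(\varepsilon^{N+2})$. The quantities $\|\nabla u_\varepsilon\|_2^2$ and $\|u_\varepsilon\|_\alpha^\alpha$ differ from those of $u$ by $O(\varepsilon^{N+2})$.

Now $u$ is a constrained critical point, and $t\mapsto I_0[t\star u]$ has a strict non-degenerate global maximum at $1$. So there is $\delta>0$, independent of $\Psi$, such that for $|t-1|\le\frac12$
$$I_0[t\star u_\varepsilon]\le I_0[u]-\delta(t-1)^2+\varepsilon^{N+2}\Big(\frac K2\|\nabla\Psi\|_2^2+o(1)\Big).$$
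For the remaining $t$ and small $\varepsilon$, $I_0[t\star u_\varepsilon]$ stays below $I_0[u]$ by a fixed amount.

For $s\ge0$ we have $G_\infty(s)\ge G_0(s)+(\beta-\alpha)(s-1)_+$. Hence, for $\tau>0$ and $|t-1|\le\tau\varepsilon^2$,
$$(I_0-I_\infty)[t\star u_\varepsilon]\ge\varepsilon^{N+2}\Big((\beta-\alpha)\int\Big(\Psi-\vartheta|x|^2-\frac{N\tau}2\Big)_+dx+o(1)\Big).$$
So $\tilde u=u_\varepsilon$ works for small $\varepsilon$, provided that
\begin{equation}\label{Psi}
\frac K2\|\nabla\Psi\|_2^2<(\beta-\alpha)\int\Big(\Psi-\vartheta|x|^2-\frac{N\tau}2\Big)_+dx
\end{equation}
and, if $N=2$, also $\frac K2\|\nabla\Psi\|_2^2<\delta\tau^2$.

For $N=2$, take $\tau=\frac12$, and $\Psi=1$ on the unit disc with $\|\nabla\Psi\|_2$ sufficiently small. A logarithmic cut-off achieves this.

For $N=3$, consider $\Psi=\frac\vartheta2(3-|x|^2)$ for $|x|\le1$ and $\Psi=\vartheta/|x|$ for $|x|\ge1$. Then $\|\nabla\Psi\|_2^2=\frac{24\pi}5\vartheta^2$ and $\int(\Psi-\vartheta|x|^2)_+=\frac{4\pi}5\vartheta$. With $\tau=0$, \eqref{Psi} reads $\frac12(\alpha-\lambda)<\beta-\alpha$, which holds because $\beta\ge\frac32\alpha$. The inequality persists for a smooth compactly supported approximation of $\Psi$ and small $\tau>0$.
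\end{proof}

Let $h$ be a smooth convex function with $h=0$ on $(-\infty,0]$ and $h'=\beta-\alpha$ on $[\delta_1,\infty)$. Put
$$G(s)=|s|^\alpha e^{h(\log|s|)} .$$
Then $sg/G=\alpha+h'(\log|s|)$ is nondecreasing in $|s|$, and (G1)--(G5) follow. Moreover $G\ge G_0$, with equality on $[-1,1]$, and $G\to G_\infty$ locally uniformly as $\delta_1\to0$. By Lemma \ref{cap} we can fix $\delta_1>0$ so that, for this $G$,
\begin{equation}\label{gap}
M_{c_1}<I[u_{c_1}^0].
\end{equation}
For $c\ge c_1$, the function $u_c^0$ still solves \eqref{K}--\eqref{mass}. It is the only positive radial solution of mass $c$ with maximum at most $1$.

\begin{proof}[Proof of Theorem \ref{T4}]
By \cite{J}, $M_{c_1}$ is attained by a positive radial solution. By \eqref{gap}, this solution is not $u_{c_1}^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We use three facts from \cite{HLZZ}. Positive radial ground states exist for all $c$ (Theorem 2.1). The level $M_c$ is continuous, and such ground states with masses $c_n\to c>0$ have a subsequence converging in $H^1$ to a ground state of mass $c$ (Lemma 5.1 and its proof). Their maxima tend to $0$ as $c\to\infty$ (Lemma 6.3).

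Let $c^*=\sup\{c\ge c_1:M_c<I[u_c^0]\}$. By \eqref{gap} and these facts, $c_1<c^*<\infty$, and $u^0_{c^*}$ is a ground state. Its maximum is less than $1$. Choose $c_n\to c^*$ with $c_n\ge c_1$ and $M_{c_n}<I[u_{c_n}^0]$. Positive radial ground states of mass $c_n$ have maximum greater than $1$. A subsequence converges in $H^1$, and hence locally uniformly by elliptic estimates. The limit is a positive radial ground state of mass $c^*$ with maximum at least $1$, so it differs from $u_{c^*}^0$.
\end{proof}

\end{document}
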